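# A short proof of the Andreu Juan–Saorín theorems on finite dimensional mesh algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreu Juan and Saorín determined the Nakayama automorphism of every finite dimensional mesh algebra. From it they deduced which of these algebras are symmetric, their periods, and their Calabi–Yau dimensions. We give a short proof of all these results over an arbitrary field. The mesh algebra of $\mathbb Z\Delta$ has a canonical Frobenius form, on which the symmetries of $\mathbb Z\Delta$ act by a character. One argument, the same for all Dynkin types, shows that the translation acts by $(-1)^{h-1}$, where $h$ is the Coxeter number. The classification then reduces to arithmetic in a finite abelian group.

## 1. Statement and earlier work

### Notation

Let $K$ be a field and $\Delta\ne A_1$ a Dynkin graph of type $A$, $D$ or $E$, with Coxeter number $h$. (Type $A_1$ gives only semisimple algebras.) Put
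$$\ell=h-2,\qquad n=\lfloor h/2\rfloor .$$
Let $i\mapsto i^*$ be the nontrivial symmetry of $\Delta$ in types $A$, $D_{\rm odd}$, $E_6$, and the identity otherwise.

Colour the vertices of $\Delta$ alternately even and odd. The quiver $\Gamma=\mathbb Z\Delta$ has vertices $(i,p)$, where the *level* $p\in\mathbb Z$ has the colour of $i$. There is an arrow $(i,p)\to(i',p+1)$ whenever $i$ and $i'$ are adjacent.

A *symmetry* of $\Gamma$ is an automorphism $\gamma(i,p)=(\pi i,\,p+|\gamma|)$, with $\pi\in\operatorname{Aut}\Delta$ and $|\gamma|\in\mathbb Z$. The symmetries
$$\tau(i,p)=(i,p-2),\qquad \nu(i,p)=(i^*,p+\ell)$$
commute with all others.

Paths are composed from left to right. For an arrow $a:x\to y$, let $a^-$ be the arrow $\tau y\to x$, so that $a^{--}=\tau a$. Let $F=K\Gamma$, and let $I$ be the ideal generated by the mesh relations
$$r_y=\sum_{a\text{ ending at }y}a^-a .$$
The algebra $B=F/I$ is graded by path length. Let $\kappa$ be its automorphism that multiplies every arrow by $-1$.

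A *Frobenius form* is a linear form $\varphi$, supported in degree $\ell$, such that $(u,v)\mapsto\varphi(uv)$ is nondegenerate. Its *Nakayama automorphism* $\eta$ is defined by $\varphi(uv)=\varphi(v\,\eta(u))$.

The *$m$-fold mesh algebra of extended type* $(\Delta,m,t)$ is the mesh algebra $\Lambda=B/G$ of $\Gamma/G$. Here $G=\langle g\rangle$, $g=\rho\tau^m$, $m\ge1$, and $\rho$ is a symmetry inducing an automorphism of order $t$ of $\Delta$. We take $|\rho|=0$, except that $|\rho|=1$ when $\Delta=A_{2n}$ and $t=2$. These are all the connected finite dimensional mesh algebras that are not semisimple [D, Theorem 3.1].

There are six cases. To each we attach a sign $\varepsilon\in K^\times$.

| Case | $t$ | $\Delta$ | $\varepsilon$ |
|---|---|---|---|
| 1a | 1 | $A,\ D_{\rm odd},\ E_6$ | $(-1)^{m(h-1)}$ |
| 1b | 1 | $D_{\rm even},\ E_7,\ E_8$ | $(-1)^m$ |
| 2a | 2 | $A_{2n-1},\ D_{\rm odd},\ E_6$ | $(-1)^{m+n-1}$ |
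| 2b | 2 | $D_{\rm even}$ | $(-1)^{m+1}$ |
| 2c | 2 | $A_{2n}$ | $1$ |
| 3 | 3 | $D_4$ | $(-1)^m$ |

### The theorems

**Theorem A.** *Let $c:\Gamma_0\to K^\times$ satisfy $c(gx)=\varepsilon c(x)$; for example, $c(i,p)=\varepsilon^{\lfloor p/|g|\rfloor}$. Define*
$$\eta(e_x)=e_{\nu x},\qquad \eta(a)=\frac{c(x)}{c(y)}\,\nu(a)\quad\text{for }a:x\to y .$$
*Then $\eta$ is the Nakayama automorphism of a $G$-invariant Frobenius form on $B$. It commutes with $G$ and induces a Nakayama automorphism of $\Lambda$. Moreover,*
$$\Omega^3_{\Lambda^e}(\Lambda)\cong{}_\mu\Lambda_1,\qquad\text{where }\mu=\eta\kappa\tau^{-1}.$$

The *period* of $\Lambda$ is the least $j>0$ with $\Omega^j_{\Lambda^e}(\Lambda)\cong\Lambda$. The *Calabi–Yau Frobenius dimension* is the least $d\ge0$ with $\Omega^{d+1}_{\Lambda^e}(\Lambda)\cong{}_\eta\Lambda_1$.

The *stable Calabi–Yau dimension* is the least $d\ge0$ for which $\Omega^{-d}$ is a Serre functor on the stable category of left $\Lambda$-modules. Equivalently, $\Omega^{d+1}\cong{}_\eta(-)$ as $K$-linear functors on that category [ESk].

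**Theorem B.** *In the following table, the conditions in square brackets are imposed only if $\operatorname{char}K\ne2$.*

| Case | Weakly symmetric iff | $q$ | Doubling condition | Condition on $j\ge0$ |
|---|---|---|---|---|
| 1a | never | $\frac{2m}{\gcd(m,h)}$ | never | $j$ even, $\ hj/2\equiv-1 \pmod m$ |
| 1b | $m$ divides $n-1$ | $\frac{m}{\gcd(m,n)}$ | $m$ odd | $nj\equiv-1\pmod m$, [$mj$ even] |
| 2a | $\frac{n-1}m$ is an odd integer | $\frac{2m}{\gcd(2m,m+n)}$ | $m,n$ have equal 2-adic valuation | $(m+n)j\equiv-1\pmod{2m}$ |
| 2b | $\frac{n-1}m$ is an even integer | $\frac{2m}{\gcd(2m,n)}$ | never | $nj\equiv-1\pmod{2m}$, [$m$ odd] |
| 2c | $2m-1$ divides $2n-1$ | $\frac{2m-1}{\gcd(2m-1,2n+1)}$ | always | $(m+n)j\equiv-1\pmod{2m-1}$, [$j$ odd] |
| 3 | never | $m$ | $m$ odd | never satisfied |

1. *$\Lambda$ is weakly symmetric as indicated. It is symmetric if and only if it is weakly symmetric and $\varepsilon=1$ in $K$. The last condition is automatic in characteristic $2$ and in cases 2a and 2c. Otherwise it means that $m$ is even in case 1b and odd in case 2b.*

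2. *Let $\Delta\neq A_2$. The period is $6q$ if $\operatorname{char}K\ne2$ and the doubling condition holds. Otherwise it is $3q$.*

3. *Let $\Delta\ne A_2$. Either Calabi–Yau dimension exists if and only if some $j$ satisfies the last column. Both then equal $3j+2$ for the least such $j$.*

4. *Let $\Delta=A_2$, and let $Q$ be the number of vertices of $\Gamma/G$. The stable Calabi–Yau dimension is $0$. If $Q$ is even or $\operatorname{char}K=2$, the period is $Q$ and the Calabi–Yau Frobenius dimension is $0$. Otherwise they are $2Q$ and $Q$.*

The last column is solvable exactly when:

- $\gcd(m,h)=1$ in case 1a;
- $\gcd(m,n)=1$ in case 1b;
- $\gcd(2m,m+n)=1$ in case 2a;
- $\gcd(m,n)=1$ [and $m$ is odd] in case 2b;
- $\gcd(2m-1,2n+1)=1$ in case 2c.

Here we use that $n$ is odd in case 2b, and that adding an odd modulus to $j$ changes its parity.

### Earlier work, and what is new

Theorems A and B are due to Andreu Juan and Saorín [AS]. Theorem A contains their central result, Theorem 4.2, whose sign tables we recover in §6. It also gives their description of the third syzygy, Corollary 5.5.

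Theorem B consists of their Theorems 4.6, 5.10 and 5.19, Corollary 5.18, and Propositions 5.6, 5.13 and 5.14. Their Calabi–Yau formulas result from writing $j=u$, $2u$ or $2u-1$. In case 2c their $u$ must be read as positive rather than non-negative.

Before [AS], Brenner, Butler and King [BBK] had computed the Nakayama automorphism for $g=\tau$, the preprojective algebra, by a separate calculation in each type. Dugas [D] and Ivanov–Volkov [IV] had treated many stable Auslander algebras.

The later simplifications that I know concern preprojective algebras. Grant [Gr] described the Nakayama automorphism functorially and asked for a derivation of its signs that avoids the calculations of [BBK]. Söderberg [S] used Grant's description to obtain explicit formulas for species. Grant and Pugh [GP] proved uniformly, over $\mathbb C$ and using Temperley–Lieb categories, that a Nakayama morphism has order two. For the full Theorems A and B, I know of no proof other than that of [AS].

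What is new here is the proof. It makes three simplifications.

- The socle calculations in types $D$, $E_6$, $E_7$, $E_8$, which fill the appendix of [AS], are replaced by Proposition 4 and one trace computation. Proposition 4 evaluates a linear form on a sum in which only two terms survive. No explicit basis is needed.
- All the automorphisms involved lie in one explicit abelian subgroup of $\operatorname{Out}\Lambda$. This removes the changes of presentation and the repeated case-by-case tests for innerness.
- Modules of length two compare the two Calabi–Yau dimensions. The general theory of stably inner automorphisms [IV] is not needed, and $A_3$ is no longer exceptional.

Besides generalities on self-injective algebras [ARS], we quote two standard facts.

**(F1)** The adjacency matrix $C$ of $\Delta$ has a positive eigenvector with eigenvalue $2\cos(\pi/h)$ [GHJ, §1.4].

**(F2)** For a quiver with relations, the usual bimodule complex built from vertices, arrows and relations is exact [BK]. It is written out in (3) below.

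## 2. The canonical Frobenius form

The first lemma is classical [Ga, §6.5], and we include a proof for completeness. It uses reflection functors [BGP] and the familiar Chebyshev recursion; compare [H].

Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{j+1}(X)=XU_j(X)-U_{j-1}(X)$. Then
$$U_j(2\cos\alpha)=\frac{\sin (j+1)\alpha}{\sin\alpha}.$$

**Lemma 1.** *Fix $x=(i,p)$ and put $V_j=e_xB_j$. For $0\le j\le\ell$ and every vertex $z$, the sequence*
$$0\to V_{j-1}e_{\tau z}\xrightarrow{\ (\cdot\,a^-)\ }\bigoplus_{a:y\to z}V_je_y\xrightarrow{\ (\cdot\,a)\ }V_{j+1}e_z\to0\tag{1}$$
*is exact. Also $V_{\ell+1}=0$, and the socle of $e_xB$ is the one-dimensional space $V_\ell=e_xBe_{\nu x}$.*

*Proof.* By the definition of $B$, the sequence (1) is exact except possibly on the left. Regard $M_j=(V_{j-1}\to V_j)$ as a representation of two consecutive levels of $\Gamma$. The representation $M_0$ is simple.

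Suppose that $M_j$ is indecomposable and $V_j\neq0$. The left maps in (1) are then injective, since a kernel would split off from $M_j$. A nontrivial decomposition of $M_{j+1}$ would give one of $M_j$ by taking kernels. So $M_{j+1}$ is indecomposable too.

As long as this induction runs, the dimension vector of $V_j$ is row $i$ of $U_j(C)$. Its scalar product with the eigenvector in (F1) is a positive multiple of $\sin((j+1)\pi/h)$. Hence the induction runs through $j=\ell$, and $V_{\ell+1}=0$. As $M_{\ell+1}=(V_\ell\to0)$ is indecomposable, $\dim V_\ell=1$. Injectivity in (1) shows that $V_\ell$ is the whole socle.

The matrix $U_\ell(C)$ is symmetric, commutes with $C$, and has standard basis vectors as rows. So it is the matrix of an automorphism of $\Delta$. We check that this automorphism is $*$.

- In type $A$, the entry joining the two ends of $\Delta$ is $1$.
- In type $D_{n+1}$, the difference of two short leaves lies in $\ker C$, and $U_\ell(0)=(-1)^{n-1}$.
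- In type $E_6$, the number $1$ is an eigenvalue of $C$, and $U_{10}(1)=-1$.
- The graphs $E_7$ and $E_8$ have no nontrivial automorphisms. ∎

The map $(i,p)\mapsto(i,-p)$ defines an anti-automorphism of $B$. So $e_xBe_{\nu x}$ is also the socle of $Be_{\nu x}$. It follows that a form $\varphi$ supported in degree $\ell$ is Frobenius exactly when it is nonzero on each line $e_xBe_{\nu x}$. Such a form pairs $e_xBe_y$ perfectly with $e_yBe_{\nu x}$. Its Nakayama automorphism $\eta$ therefore sends $e_x$ to $e_{\nu x}$, and each arrow $a$ to a multiple $\lambda(a)\nu(a)$.

For $c:\Gamma_0\to K^\times$ and $u\in e_xBe_y$, put
$$\varphi_c(u)=c(x)\varphi(u),\qquad \theta_c(u)=\frac{c(x)}{c(y)}\,u .$$
The forms $\varphi_c$ are all the Frobenius forms, and the definitions give
$$\varphi_c\text{ has Nakayama automorphism }\eta\theta_c.\tag{2}$$

**Lemma 2.** *There is a Frobenius form $f$ on $B$, unique up to a scalar, such that*
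$$f(uv)=f(v\,\nu(u)).$$
*There is a character $\chi$ of the group of symmetries with $f\circ\gamma=\chi(\gamma)f$. It satisfies $\chi(\nu)=1$. In type $D$, it satisfies $\chi(\rho)=-1$ if $\rho$ exchanges two leaves and preserves levels.*

*Proof.* Start with any $\varphi$, and let $\lambda$ be as above. The automorphism $\nu^{-1}\eta:a\mapsto\lambda(a)a$ respects the mesh relations. Hence $\lambda(a^-)\lambda(a)$ depends only on the end $z$ of $a$.

We want $c$ with $\lambda(a)=c(y)/c(x)$ for every arrow $a:x\to y$. Levels $0$ and $1$ form a tree, so we can choose such a $c$ there. Extend it in both directions by
$$c(z)=\lambda(a^-)\lambda(a)\,c(\tau z).$$
The required identity now holds for $a$ if and only if it holds for $a^-$, so it holds for all arrows. By (2), $f=\varphi_c$ has Nakayama automorphism $\nu$. Uniqueness also follows from (2), because $\Gamma$ is connected.

Every symmetry $\gamma$ commutes with $\nu$, so uniqueness gives $f\circ\gamma=\chi(\gamma)f$. Taking $v$ to be a vertex in the defining identity gives $\chi(\nu)=1$.

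In type $D_{n+1}$, the vertices of $\Delta$ fixed by $\rho$ form a path with $n-1$ vertices. Its adjacency matrix $C'$ has eigenvalues $2\cos(k\pi/n)$ for $0<k<n$. Since $\ell+1=2n-1$, we get $U_\ell(C')=-\mathrm{Id}$.

Take traces of $\rho$ in (1), with $x$ and $z$ fixed by $\rho$. Only the fixed vertices $y$ contribute. So the traces on the spaces $V_je_y$, for fixed $y$, are the entries of a row of the integer matrix $U_j(C')$, read in $K$. Thus $\rho$ acts on the line $V_\ell$ by $-1$. ∎

## 3. The sign of the translation

Let $A$ be either $B$ or $\Lambda$, and consider the projective bimodules
$$P_0=\bigoplus_xAe_x\otimes e_xA,\qquad P_1=\bigoplus_{a:x\to y}Ae_x\otimes e_yA,\qquad P_2=\bigoplus_yAe_{\tau y}\otimes e_yA .$$
Write the elements of $P_1$ and $P_2$ as sums of terms $u[a]v$ and $u[r_y]v$. We drop the index $y$ when the neighbouring factors determine it. The exact sequence of (F2) is
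$$P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0\to A\to0,\tag{3}$$
where
$$d_1[a]=a\otimes e_y-e_x\otimes a,\qquad d_2[r_y]=\sum_{a\text{ ending at }y}\big([a^-]a+a^-[a]\big).$$

Suppose that $A$ has a Frobenius form $\varphi$ with Nakayama automorphism $\eta$. Choose a basis $\{b\}$ of $A$ consisting of paths, and let $\{b^*\}$ be the dual basis: $\varphi(b'b^*)=\delta_{b,b'}$. As in [ESn] and [D, §4], put
$$\xi_x=\sum_{b\text{ starting at }x}(-1)^{\deg b}\,\tau(b)[r]b^*,\qquad \xi=\sum_x\xi_x .$$
For $A=B$, an identity between infinite sums is to be read after multiplication on the left by a vertex, which makes the sums finite.

**Lemma 3.** *We have $d_2\xi=0$. Also $u\xi=\xi\,\eta\kappa\tau^{-1}(u)$ for all $u\in A$.*

*Proof.* The usual dual basis identities are
$$\sum_b bu\otimes b^*=\sum_b b\otimes ub^*,\qquad \sum_b ub\otimes b^*=\sum_b b\otimes b^*\eta(u).$$
To check them, apply $\varphi(v\,\cdot)$ to the second factor. Both sides of the first become $vu$, and both sides of the second become $uv$.

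Since $a^{--}=\tau a$, the component of $d_2\xi$ at the arrow $a^-$ is
$$\sum_b(-1)^{\deg b}\big(\tau(b)\otimes ab^*+\tau(ba)\otimes b^*\big)=(\tau\kappa\otimes1)\sum_b\big(b\otimes ab^*-ba\otimes b^*\big)=0 .$$
Applying $\tau\kappa\otimes1$ to the second identity gives $\tau\kappa(u)\,\xi=\xi\,\eta(u)$. ∎

We now come to the main step.

**Proposition 4.** $\chi(\tau)=(-1)^{h-1}$.

*Proof.* Take $A=B$ and $\varphi=f$, and fix a vertex $x$. Lift $\xi_x$ to the path algebra by lifting each $b$ and $b^*$ with the same endpoints:
$$\Xi=\sum_{b\text{ starting at }x}(-1)^{\deg b}\,\tau(b)\,r\,b^*\ \in\ e_{\tau x}Ie_{\nu x}.$$

*Step 1: $\Xi\in I^2$.* Let $\partial:F\to P_1$ be the derivation with $\partial e_y=0$ and $\partial a=[a]$. Then $\partial\Xi=d_2\xi_x=0$. So it suffices to show that $I\cap\ker\partial\subseteq I^2$. This is a form of a theorem of Lewin [L], and the proof is short.

Choose a linear section $u\mapsto\tilde u$ of $F\to B$ that respects endpoints. As $I/I^2$ is a $B$-bimodule, we can define a linear map
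$$\Psi:P_1\to I/I^2,\qquad \Psi(u[a]v)=(\tilde u\,a-\widetilde{ua})\,v .$$
For a path $w$, the sum $\Psi\partial w$ telescopes to $w-\tilde w$. By linearity, $\Psi\partial w=w$ modulo $I^2$ for every $w\in I$. This proves the inclusion.

*Step 2: a linear form that vanishes on $I^2$.* Every path from $\tau x$ to $\nu x$ has length $\ell+2$. Define $\Phi$ on such a path by deleting its first and last arrows and applying $f$. We claim that, for paths $u,v$ with $urv\in e_{\tau x}Fe_{\nu x}$,
$$\Phi(urv)=\begin{cases}f(v)&\text{if $u$ has length }0,\\ f(u)&\text{if $v$ has length }0,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$
The first two cases are disjoint because $\ell\ge1$. The third is clear, since the relation $r$ survives the deletion.

In the first case, write $v=v'a'$ with $a'$ an arrow. Then
$$\Phi(r_xv)=\sum_{a\text{ ending at }x}f(av')=\sum_{a\text{ ending at }x}f(v'\nu(a))=f(v).$$
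The last equality holds because $\nu(a)$ runs over the arrows ending at $\nu x$, and only $a'$ among them can follow $v'$.

In the second case, write $u=a'u'$. Then
$$\Phi(ur_{\nu x})=\sum_{a\text{ ending at }\nu x}f(u'a^-)=\sum_{a\text{ ending at }\nu x}f(\nu^{-1}(a^-)\,u')=f(u).$$
Here $\nu^{-1}(a^-)$ runs over the arrows starting at $\tau x$, and only $a'$ among them can precede $u'$. This proves (4).

Now $I^2$ is spanned by elements $urv$ with $u$ a path and $v\in I$. Since $f(I)=0$, formula (4) shows that $\Phi$ vanishes on $e_{\tau x}I^2e_{\nu x}$.

*Step 3: evaluation.* By (4), only two terms contribute to $\Phi(\Xi)$. One has $b=e_x$. The other has $b=\omega$, the basis path of length $\ell$ starting at $x$, for which $\omega^*=e_{\nu x}/f(\omega)$. Therefore
$$0=\Phi(\Xi)=f(e_x^*)+(-1)^\ell\frac{f(\tau\omega)}{f(\omega)}=1+(-1)^\ell\chi(\tau).\qquad∎$$

**Corollary 5.** $\chi(g)=\varepsilon$.

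*Proof.* We have $\chi(g)=\chi(\rho)(-1)^{m(h-1)}$, and $h$ is even except in type $A_{2n}$. If $t=1$, then $\rho=1$. In cases 2a and 2c we have $\nu=\rho\tau^{1-n}$, so $\chi(\rho)=\chi(\tau)^{n-1}$. In case 2b, Lemma 2 gives $\chi(\rho)=-1$. In case 3, $\rho$ is a product of two exchanges of leaves, so $\chi(\rho)=1$. ∎

## 4. Proof of Theorem A

By Corollary 5 and the condition on $c$, we have $f_c\circ g=\varepsilon^2f_c=f_c$. By (2), the Nakayama automorphism of $f_c$ is $\nu\theta_c=\eta$. It commutes with $g$, since $c(x)/c(y)$ is unchanged by $g$.

Lifting paths identifies $e_{Gx}\Lambda$ with $e_xB$, and $\Lambda e_{Gx}$ with $Be_x$. So $f_c$ descends to a Frobenius form on $\Lambda$.

To check the identity $f_c(uv)=f_c(v\eta(u))$ in $\Lambda$, take paths $u,v$ of total length $\ell$, and lift $u$ to a path from $x$ to $y$. Both sides vanish unless $v$ goes from $Gy$ to $G\nu x$. In that case the lift of $v$ starting at $y$ ends at $\nu x$, because distinct vertices of the same level lie in distinct $G$-orbits. The identity thus follows from the one in $B$.

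It remains to compute $L=\ker d_2$ for $A=\Lambda$. Let $J$ be the radical of $\Lambda$. The sequence (3) splits as a sequence of left modules. So $L$ is a projective left module, and $L/JL$ is the kernel of $\Lambda/J\otimes_\Lambda d_2$. This map is the direct sum over $y$ of the maps
$$e_y\Lambda\to\bigoplus_{a:x\to y}e_x\Lambda,\qquad v\mapsto(av)_a .$$
By nondegeneracy, the kernel of the displayed map is the line $e_y\Lambda_\ell$. It is spanned by $e_y^*$, which is the image of $\xi_y=e_{\tau y}\xi$.

Thus $u\mapsto u\xi$ is a map $\Lambda\to L$ of projective left modules that is an isomorphism on tops. It is therefore an isomorphism. Lemma 3 gives $u\xi=\xi\mu(u)$, so $L=\xi\Lambda\cong{}_\mu\Lambda_1$. Finally, $L$ and the images of $d_1,d_2$ lie in the radicals of the bimodules $P_i$. So (3) is minimal and $L=\Omega^3_{\Lambda^e}(\Lambda)$. ∎

## 5. Proof of Theorem B

### An abelian group of outer automorphisms

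The group $H=\langle\tau,\nu,g\rangle$ is abelian. Given $\gamma\in H$ and $s\in\{\pm1\}\subseteq K^\times$, choose $c$ with $c(gx)=s\,c(x)$. Then $\gamma\theta_c$ commutes with $G$ and so acts on $\Lambda$.

Two choices of $c$ differ by a $G$-invariant function $w$, and $\theta_w$ is conjugation by the unit $\sum w(x)e_x$ of $\Lambda$. Moreover, $\gamma^{-1}\theta_c\gamma=\theta_{c\circ\gamma}$, and $c\circ\gamma$ is another permitted choice of $c$. We therefore obtain a homomorphism
$$H/G\times\{\pm1\}\longrightarrow\operatorname{Out}\Lambda,\qquad(\gamma,s)\longmapsto[\gamma\theta_c].\tag{5}$$

If $\gamma x\in Gx$ for every vertex $x$, comparison of levels gives $\gamma x=g^{|\gamma|/|g|}x$ for every $x$. Hence
$$\gamma\text{ fixes every vertex of }\Gamma/G\iff\gamma\in G.\tag{6}$$

**Lemma 6.** *The homomorphism (5) is injective. If $\Delta\ne A_2$, then twisting by $\gamma\theta_c$ is isomorphic to the identity of the stable category only if $\gamma\in G$ and $s=1$.*

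*Proof.* Suppose that $\gamma\theta_c$ is inner, or that it acts trivially on the stable category. Then it preserves each simple module up to isomorphism, so $\gamma\in G$ by (6). We are left with $\theta=\theta_c$.

It suffices to find a function $w$ from the vertices of $\Gamma/G$ to $K^\times$ such that
$$c(x)/c(y)=w(x)/w(y)\quad\text{for every arrow }a:x\to y.\tag{7}$$
Indeed, $c/w$ is then constant on $\Gamma$, so $c$ is $G$-invariant and $s=1$.

If $\theta$ is conjugation by a unit, write that unit as $\sum w(x)e_x$ modulo $J$. The action on $J/J^2$ gives (7).

Now let $\Delta\neq A_2$, and let $\iota:\mathrm{id}\to{}_\theta(-)$ be an isomorphism on the stable category. On the simple module $S_x$ it is a nonzero scalar $w(x)$. For an arrow $a:x\to y$, let $M$ be the quotient of $\Lambda e_y$ with basis $e_y,a$. There is an exact sequence
$$0\to S_x\to M\to S_y\to0 .$$
Neither map factors through a projective module. Otherwise $M$ would contain the injective hull of $S_x$, or would map onto the projective cover of $S_y$. Both of these have length at least $\ell+1\ge3$.

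Represent $\iota_M$ by a module map $M\to{}_\theta M$. Naturality for the two stably nonzero maps shows that it acts by $w(y)$ on the top and by $w(x)$ on the socle. Compatibility with the action of $a$ gives $w(x)=w(y)\,c(x)/c(y)$, which is (7). ∎

Put $\sigma=\nu\tau^{-1}$ and $\delta=(-1)^{|g|}$. Thus $\delta=-1$ in case 2c and $\delta=1$ otherwise. We have $\kappa=\theta_c$ for $c(i,p)=(-1)^p$. So in the group (5), Theorem A says that
$$[\eta]=(\nu,\varepsilon),\qquad[\kappa]=(1,\delta),\qquad[\mu]=(\sigma,\varepsilon\delta).\tag{8}$$

### Three criteria

By (6), (8) and Lemma 6:

**(i)** $\Lambda$ is weakly symmetric if and only if $\nu\in G$. It is symmetric if and only if, in addition, $\varepsilon=1$.

Assume now that $\Delta\ne A_2$. If $S$ is simple, then so is $\Omega^3S$, by Theorem A. The module $\Omega S$ is the radical of an indecomposable projective. The module $\Omega^2S=\Omega^{-1}\Omega^3S$ is an indecomposable projective modulo its socle. Both have length at least $\ell\geq2$.

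It follows that $\Omega^dS$ is simple only if $3$ divides $d$. Only for such $d$ can the functor $\Omega^d$, or the bimodule $\Omega^d_{\Lambda^e}(\Lambda)$, be a twist by an automorphism.

Now $\Omega^{3j}_{\Lambda^e}(\Lambda)\cong{}_{\mu^j}\Lambda_1$. Two twisted bimodules are isomorphic exactly when their twists agree in $\operatorname{Out}\Lambda$. So the period is three times the order of $[\mu]$:

**(ii)** Let $q$ be the order of $\sigma$ in $H/G$. The period is $3q$ if $(\varepsilon\delta)^q=1$, and $6q$ otherwise.

Similarly, suppose that $\Omega^{d+1}\cong{}_\eta(-)$ on the stable category. Then $d=3j+2$ for some $j\ge0$, and $\mu^{j+1}\eta^{-1}$ acts trivially on that category. Lemma 6 gives $[\mu]^{j+1}=[\eta]$, that is, $\Omega^{d+1}_{\Lambda^e}(\Lambda)\cong{}_\eta\Lambda_1$. The converse follows by tensoring. By (8), we obtain:

**(iii)** The two Calabi–Yau conditions are equivalent. They hold for $d$ if and only if $d=3j+2$, where
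$$\sigma^j\tau^{-1}\in G\qquad\text{and}\qquad\varepsilon^j\delta^{j+1}=1 .$$

### The table

In case 1a, every element of $G$ acts trivially on $\Delta$, whereas $\nu$ and $\sigma$ do not. Also $\sigma^2=\tau^{-h}$. So $\nu\notin G$, and $q=2m/\gcd(m,h)$. Moreover, $\sigma^j\tau^{-1}\in G$ means that $j$ is even and $hj/2\equiv-1\pmod m$. Since $q$ and $j$ are even, the signs impose no condition.

In the other cases, $\rho\equiv\tau^{-m}$ modulo $G$. We have $\sigma=\rho\tau^{-n}$ in cases 2a and 2c, and $\sigma=\tau^{-n}$ in cases 1b, 2b and 3. So $H/G$ is cyclic, generated by $\tau^{-1}$. Its order $N$ is given by $g^t=\tau^N$, and $\sigma\equiv\tau^{-k}$, with the following values.

| Case | 1b | 2a | 2b | 2c | 3 |
|---|---|---|---|---|---|
| $N$ | $m$ | $2m$ | $2m$ | $2m-1$ | $3m$ |
| $k$ | $n$ | $m+n$ | $n$ | $m+n$ | $3$ |

Consequently,
$$\nu\in G\iff k\equiv1\ \ (\mathrm{mod}\ N),\qquad q=\frac N{\gcd(N,k)},\qquad\sigma^j\tau^{-1}\in G\iff kj\equiv-1\ \ (\mathrm{mod}\ N).$$
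These are the weak symmetry conditions, the values of $q$ and the congruences of Theorem B. In case 2c, use that $N$ is odd and $2k\equiv2n+1\pmod N$.

It remains to read off the sign conditions when $\operatorname{char}K\ne2$.

- **Case 1b.** Here $\varepsilon=(-1)^m$, and $q$ divides $m$. So $\varepsilon^q=-1$ exactly when $m$ is odd, and $\varepsilon^j=1$ exactly when $mj$ is even.
- **Case 2a.** Here $\varepsilon=(-1)^{k-1}$ and $N$ is even. Each of the two congruences forces $k$ to be odd, and then $\varepsilon=1$. The number $q$ is odd exactly when $m$ and $n$ have the same 2-adic valuation. In that event $k$ is even, so $\varepsilon^q=-1$.
- **Case 2b.** Here $k$ is odd and $N$ is even. So $q$ is even, and every solution $j$ is odd. The sign condition in (iii) becomes $\varepsilon=1$, which means that $m$ is odd.
- **Case 2c.** Here $\varepsilon=1$, $\delta=-1$, and $q$ is odd. The period doubles, and $j$ must be odd.
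- **Case 3.** Here $q=m$ and $\varepsilon^q=(-1)^m$.

This proves parts 1–3.

### Type $A_2$

Here $\Gamma/G$ is an oriented cycle with $Q=-|g|$ vertices, and $J^2=0$. The rotation $\nu$ has order $Q$ in $H/G$, and $[\eta]=(\nu,1)$. The stable category is a product of copies of the category of finite dimensional vector spaces. So the identity is a Serre functor, and the stable Calabi–Yau dimension is $0$.

Put $\zeta=\sum_ad_1[a]\in P_0$. Then
$$e_x\zeta=\zeta e_{\nu x},\qquad a\zeta=-a\otimes\nu(a)=-\zeta\nu(a).$$
The elements $e_x\zeta$ and $a\zeta$ form a basis of the $2Q$-dimensional kernel of $P_0\to\Lambda$. Hence $\Omega_{\Lambda^e}(\Lambda)\cong{}_{\nu\kappa}\Lambda_1$, and $[\nu\kappa]=(\nu,(-1)^Q)$.

By Lemma 6, the period is the order of this pair. The Calabi–Yau Frobenius condition holds for $d$ exactly when $Q$ divides $d$ and $(-1)^{Q(d+1)}=1$ in $K$. This proves part 4. ∎

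## 6. The sign tables of Andreu Juan and Saorín

We finish by recovering [AS, Theorem 4.2] in its original form. That theorem is stated after changing the signs of a $G$-invariant set of arrows [AS, §3.4].

In type $A$, the changed relations make any two parallel paths equal. By Lemma 1, the form taking the value $1$ on every path from $x$ to $\nu x$ is Frobenius. It is $G$-invariant and has Nakayama automorphism $\nu$. This is item 1 of that theorem.

In types $D$ and $E$, the changed set of arrows is also $\nu$-invariant. So a formula $\eta(a)=\pm\nu(a)$ reads the same in both presentations.

We use the coordinates $(k,i)$ of [AS], in which $\tau(k,i)=(k-1,i)$. Each oriented edge $i\to i'$ of $\Delta$ gives arrows $(k,i)\to(k,i')$ and $(k,i')\to(k+1,i)$. Define signs $s_i$ as follows.

- In type $D$ the edges are $2\to0$, $2\to1$ and $2\to3\to\cdots$. Put $s_i=(-1)^i$ if $t\le2$, and $s_i=1$ if $t=3$.
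- In type $E$ the edges are $3\to0$ and $1\to2\to3\to\cdots$. Put $s_i=1$ for $1\le i\le4$, and $s_i=-1$ otherwise.

Set
$$c(k,i)=\begin{cases}(-1)^{k+\lfloor k/m\rfloor}s_i&\text{if $t=2$ and $\rho$ fixes }(k,i),\\ (-1)^ks_i&\text{otherwise.}\end{cases}$$

For $t=1$ or $3$, clearly $c(gx)=(-1)^mc(x)=\varepsilon c(x)$.

For $t=2$, the symmetry $\rho$ exchanges $(k,0)$ and $(k,1)$ in type $D$. In type $E_6$ it sends $(k,i)$ to $(k+i-3,6-i)$ for $i\neq0$. So it reverses the sign of $(-1)^ks_i$ at each vertex that it moves. At the fixed vertices, the extra factor $(-1)^{\lfloor k/m\rfloor}$ changes sign under $g$. Thus $c(gx)=(-1)^{m+1}c(x)$. This equals $\varepsilon c(x)$, because $n$ is even for $D_{\rm odd}$ and $E_6$.

Theorem A therefore applies. It gives the two arrows belonging to $i\to i'$ the signs
$$s_is_{i'}\qquad\text{and}\qquad-s_is_{i'}.$$
When $t=2$, these are multiplied by $(-1)^{\lfloor k'/m\rfloor}$ for each endpoint $(k',i'')$ of the arrow that is fixed by $\rho$. These are exactly the signs listed in items 2–5 of [AS, Theorem 4.2].
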